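\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\av#1{\left[\left\langle #1\right\rangle\right]}

\begin{document}

\title{First order transition of the weakly diluted antiferromagnetic 3D Ising model in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give rigorous results for the site diluted Ising antiferromagnet in a uniform field $H_0$, in three or more dimensions. Below a positive dilution, the zero temperature transition occurs exactly at the saturation field and is first order. It is then not in the universality class of the random field Ising model, so the dilution independence found in simulations does not extend to weak dilution. In three dimensions we also show that, at every dilution, the magnetization jumps at every rational $H_0/J$ in $(0,5]$ and at $6$. At weak dilution these jumps make up the whole magnetization curve.
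\end{abstract}

\maketitle

Most experiments on the random field Ising model (RFIM) are done on another system, the diluted antiferromagnet in a uniform field (DAFF). Fishman and Aharony \cite{FA} and Cardy \cite{Cardy} argued that the two have the same critical behaviour in a weak field. The equivalence is usually assumed along the whole transition line, down to zero temperature, where exact ground states can be computed.

The evidence is numerical. For the RFIM, independence of the field distribution has been checked accurately in three and four dimensions \cite{FMM,FMPS}. For the DAFF, some simulations favoured the RFIM class \cite{HN,FMMY}, and others a different class \cite{sou,AXHK} or a weakly first order transition \cite{MMRT}. Picco and Sourlas \cite{PS} found the RFIM values of the Binder cumulant and of the correlation length ratio at $T=0$ for the dilutions $d=0.05$, $0.07$ and $0.37$. They concluded that the DAFF is in the RFIM class, with universal quantities independent of $d$, and regarded small $d$ as the regime where the renormalization group argument applies.

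Rigorous work has concerned the existence of order rather than the nature of the transition. Order in the 3D RFIM was proved in \cite{Imbrie,BK}. Ding and Zhuang \cite{DZ} gave a short proof which transforms the disorder together with the spins and uses the coarse graining of \cite{Chalker,FFS}. Dobrushin \cite{Dob} treated the pure antiferromagnet in a field by translating the interior of a contour. Chen, Zhou, Liu and Zhou \cite{CZLZ} combined these ideas in a general theorem on phase coexistence for a fixed Hamiltonian perturbed by sufficiently weak disorder.

Here we locate the $T=0$ transition exactly on a whole interval of small dilutions and prove that it is first order. This disproves dilution independence. Our contour estimate builds on the ideas just quoted. The new difficulty is that the cost of a domain wall vanishes at saturation, while a vacancy still changes the local fields by $J$. We obtain a bound on $d$ which is uniform up to saturation, and we control the observables of \cite{PS} with periodic boundary conditions.

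The model is defined on the periodic cubic lattice of dimension $D\ge3$, with even side $L$ and $N=L^D$ sites, by
\beq
{\cal H}=J\sum_{\langle xy\rangle}\epsilon_x\epsilon_y\sigma_x\sigma_y-H_0\sum_x\epsilon_x\sigma_x ,\qquad J>0,\quad R=H_0/J\ge0 .
\eeq
Sites are independently vacant ($\epsilon_x=0$) with probability $d\in(0,1)$, and otherwise present ($\epsilon_x=1$). We write $\langle\cdot\rangle$ for the Gibbs average, $[\cdot]$ for the sample average and ${\mathbb P}$ for the joint law. At $T=0$ all ground states have equal weight. With $(-1)^x=\pm1$ on even and odd sites, let
\beq
m_k=\frac1N\sum_x(-1)^x\epsilon_x\sigma_xe^{ik\cdot x},\qquad \chi(k)=\av{|m_k|^2} .
\eeq
The order parameter is $m=m_0$. The uniform magnetization is $m_\pi$, obtained for $k=(\pi,\dots,\pi)$, and $M(R)$ denotes its infinite volume average at $T=0$. As in \cite{PS},
\beq
U_4=\frac{\av{m^4}}{\av{m^2}^2},\qquad
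\xi=\frac1{2\sin(\pi/L)}\sqrt{\frac{\chi(0)}{\chi(k_{\min})}-1},
\eeq
where $k_{\min}=(2\pi/L,0,\dots,0)$. The critical field $R^c(d)$ is the supremum of the $R$ for which $\limsup_L\chi(0)>0$ at $T=0$, or zero if there are none. The positive constants $C,c$ depend only on $D$ and may change from line to line.

We prove four statements. The third is the main one.

\medskip\noindent
{\bf (I)} {\it Let $T=0$ and $0<d<1$. In every sample the ground states are the same for all $R\in(2D-1,2D)$. For $R>2D$ one has $\chi(0)=d(1-d)/N$, $\xi=0$ and $U_4\to3$.}

\medskip\noindent
{\bf (II)} {\it Let $D=3$ and $0<d<1$. Then $M(R)$ jumps at every rational $R\in(0,5]$ and at $R=6$.}

\medskip\noindent
{\bf (III)} {\it There is $u_0>0$, depending only on $D$, with the following property. Let $0\le R<2D$ and $T\ge0$, and put}
\beq
\delta=2D-R,\qquad b=2J\delta/T,\qquad u=\max(d,e^{-b}).
\eeq
{\it If $u\le u_0$, there is a number $m_*\ge1-Cu\ge1/2$ such that, for all even $L$,}
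\beq\label{main}
\av{(|m|-m_*)^2}+\chi(k_{\min})\le C\,\frac{(\ln L)^{3D}}{N}.
\eeq

\noindent
{\bf (IV)} {\it For $d\le u_0$ the whole increase of $M(R)$ on $R>0$ comes from jumps at rational $R$. For $D=3$ it is thus a complete devil's staircase whose steps are exactly those of {\rm (II)}.}

\medskip
At $T=0$ the hypothesis of (III) is just $d\le u_0$, whatever the value of $R<2D$. Since $U_4-1={\rm Var}(m^2)/\chi(0)^2$, (I) and (III) give, as $L\to\infty$,
\beq\label{step}
\bigl(|m|,\;U_4,\;\xi/L\bigr)\longrightarrow
\begin{cases}(m_*,\;1,\;\infty), & 0\le R<2D,\\ (0,\;3,\;0), & R>2D,\end{cases}
\eeq
uniformly in $R$. Thus $R^c=2D$, and the order parameter jumps there from at least $1-Cd$ to zero.

The uniformity excludes RFIM finite size scaling, without any use of numerical exponents. In the Gaussian RFIM at $T=0$, $U_4$ is a continuous function of the field strength for each $L$ and takes every value between $1$ and $3-2/N$. In the weakly diluted DAFF its only limit points, along any sequence $R_L\ne2D$, are $1$ and $3$. No rescaling of $R-R^c$ can make the two sets of curves agree.

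Statement (I) also shows that $R^c(d)$ never lies in $(2D-1,2D)$. For $d$ near $1$ cluster sizes have exponential tails and $\av{m}=0$ by translation symmetry, so $R^c=0$. The critical field is therefore a discontinuous function of the dilution.

\medskip
All the proofs use lattice gas variables. Put a particle on each down spin, so that $\epsilon_x\sigma_x=\epsilon_x-2n_x$ with $n_x\in\{0,1\}$ and $n_x\le\epsilon_x$. Up to a term independent of $n$, ${\cal H}=2JE$ with
\beq\label{gas}
E(n;\epsilon)=2\sum_{\langle xy\rangle}n_xn_y-\sum_x(z_x-R)\,n_x ,
\eeq
where $z_x$ is the number of present neighbours of $x$. Call a site {\it full} if it and all its neighbours are present.

For $R>2D$ the ground state is $n=0$. Then $m$ and $m_{k_{\min}}$ are sums of independent terms, with mean zero and variance $d(1-d)/N$, and $U_4=3+O(1/N)$. For $0<\delta<1$, removing a particle lowers $E$ if its site is not full or if it has a neighbouring particle. The remaining configurations have $E=-\delta\sum_xn_x$. The ground states are therefore the largest sets of mutually nonadjacent full sites, whatever $\delta$. This proves (I). The dual problem of maximum matchings was studied numerically, for independently removed sites, in \cite{BBID}.

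\medskip
We now turn to the discontinuities (II). Singularities at rational fields were observed and attributed to flips of small clusters in \cite{Hart,BD,sou,PS}. We have to produce a cluster for every rational.

The function ${\cal E}(R)=\lim_L[\min E]/N$ is concave, and $M=1-d-2{\cal E}'$ wherever the derivative exists. Any given finite cluster occurs with positive density, and the remaining clusters contribute a concave function to ${\cal E}$. It is thus enough to find one cluster with two ground states of different particle number. For integer $R\le6$, take a site with $R$ neighbours: the empty state and the state with one particle at the centre are both ground states.

Otherwise write $R=a+1-\theta$, with $a\in\{0,\dots,4\}$ and $\theta=p/q\in(0,1)$. The cluster will be a tree $\Gamma$ together with {\it props}, which raise $z_x$ on $\Gamma$ but put no particle next to $\Gamma$ in any ground state. Suppose that the bonds of $\Gamma$ carry numbers $f_{xy}\in[0,2]$ with $\sum_yf_{xy}=z_x-R$ for all $x\in\Gamma$. The energy of $\Gamma$ is then
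\beq
\sum_{\langle xy\rangle\subset\Gamma}\bigl\{2n_xn_y-f_{xy}(n_x+n_y)\bigr\}\ \ge\ -\sum_{\langle xy\rangle\subset\Gamma}f_{xy},
\eeq
with equality if either sublattice of $\Gamma$ is filled and the other is empty. So we need such a tree with unequal sublattices.

Take for $\Gamma$ a horizontal planar comb. Its straight backbone starts at an odd site and ends at an even site. Its teeth, of length one or two, lie on one side and are attached at junctions far from each other and from the ends. Let $\phi$ be the value of $f$ on a backbone bond going from an odd to an even site.

For $a\ge1$ we give the leaves of $\Gamma$ the value $z_x-R=\theta$, and its other sites the value $1+\theta$. Then $\phi=\theta$ on the first bond, and $\phi$ is constant between junctions. A short tooth at an even site carries $f=\theta$ and changes $\phi$ to $\phi+\theta$. A long tooth at an odd site carries $f=1$ on its first bond and changes $\phi$ to $\phi-1$. We place $q$ short teeth, each followed by a long one whenever $\phi\ge1$. All the $f$ stay in $[0,1+\theta]$, and $\phi$ returns to $\theta$, so the backbone can end. The odd sites outnumber the even ones by $q$.

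This requires $a-1$ props at each junction and $a$ props at every other site. We use single sites having at most $a<R$ neighbours, which are empty in ground states. They are chosen among the transverse neighbours of $\Gamma$: above, below, and in the plane at right angles to the branch. A junction has three of these and any other site has four.
\begin{itemize}
\item For $a=4$ take them all. The only props that can have four neighbours are those above and below a junction and in its two corners. None has more.
\item For $a=3$ remove one of these props from each site of $\Gamma$. At the first site of a tooth remove the one below. At a backbone site two steps from a junction remove the one on the side of the teeth. Elsewhere remove the one above.
\item For $a=2$ mark the junctions and the sites two steps from them, leave the neighbours of junctions unmarked, and continue so that no three consecutive sites are alike. Marked sites get the props above and below (junctions only above). Unmarked sites get the two in the plane.
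\item For $a=1$ give each site other than a junction one prop, above if it is even and below if it is odd.
\end{itemize}

For $a=0$ we use $q$ short teeth at even sites and no long teeth. A junction now has $z_x-R=2+\theta$, so the next backbone bond carries $2-\phi$. The bond after it carries $\phi+\theta$ if the site between them has a prop, and $\phi+\theta-1$ if not. We choose so as to keep $\phi\in[0,1)$, and use no other props. Again $\phi$ returns to $\theta$ and the imbalance is $q$.

In this case a prop is a vertical path with sites $1,\dots,2t+1$, joined to $\Gamma$ at site $1$, with a leaf on each even numbered site. Let $h_i$ be the minimal energy of the part from $i$ upwards with $n_i=0$, minus that with $n_i=1$. By (\ref{gas}), $h_x=z_x-R-\sum_y\min(2,\max(0,h_y))$, where $y$ runs over the children of $x$. Hence $h_{2t+1}=1-R$ and $h_{2i-1}=\max(0,h_{2i+1})-R$. For $t>1/R$ we get $h_1<0$, so site $1$ is empty in every ground state and the prop contributes a constant energy. This proves (II).

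\medskip
Next we prove (III), starting with $T>0$ and $u_0$ small enough that $b\ge1$. On all sites, including vacant ones, put $\tau_x=(-1)^x(1-2n_x)$. A bond is a {\it wall} if $\tau_x\ne\tau_y$, that is if $n_x=n_y$. Two walls are linked if they have equal or adjacent endpoints. A {\it contour} is a linked component of walls, and its size is its number of bonds. Our first goal is the bound
\beq\label{cont}
{\mathbb P}(\text{some contour has size}\ge\ell)\le \eta:=CNu^{c\ell^{1/3}},\qquad \ell\ge1 .
\eeq

Write $\partial A$ for the set of bonds with exactly one end in $A$. The walls of a plaquette are linked and even in number, so every contour meets every plaquette evenly. The endpoints of a contour $\gamma$ of size $r$ form a connected set of at most $2r$ sites. If $r\le L/10$ they lie in a cube of side $2r$, which we may regard as a part of ${\mathbb Z}^D$. Since plaquettes generate all cycles of ${\mathbb Z}^D$ and the exterior of the cube is connected, $\gamma=\partial A_\gamma$ for a subset $A_\gamma$ of the cube.

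The set of all walls is $\partial\{\tau=-1\}$, and $\partial(A\triangle A')=\partial A\triangle\partial A'$. Hence the union of the contours larger than $L/10$ is also a boundary. If it has $r$ bonds it contains at most $10r/L$ contours, which can be joined by paths of length at most $DL/2$ each.

Let ${\cal A}_r(o)$ be the family of sets $A$ with $|\partial A|=r$ for which the endpoints of $\partial A$ lie in a connected set of at most $6Dr$ sites containing the site $o$. Call $A$ {\it isolated} if $\partial A$ is a union of contours. We have shown that a contour of size at least $\ell$ implies an isolated $A\in{\cal A}_r(o)$ for some $o$ and some $r\ge\ell$.

We remove the boundary of an isolated set by translating both the particles and the vacancies inside it. Fix a unit lattice vector $\hat e$. Let $\pi_A(x)=x$ for $x\notin A$, and $\pi_A(x)=x-\hat e$ if $x$ and $x-\hat e$ are both in $A$. If $x\in A$ and $x-\hat e\notin A$, let $\pi_A(x)$ be the last site of the run $x,x+\hat e,\dots$ of consecutive sites of $A$. This is a permutation, so the sample $\epsilon^A_x=\epsilon_{\pi_A(x)}$ has the same law as $\epsilon$. Define
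\beq
n'_x=\begin{cases}n_x,&x\notin A,\\ n_{x-\hat e},&x\in A,\ x-\hat e\in A,\\ 1-n_x,&x\in A,\ x-\hat e\notin A.\end{cases}
\eeq
Because $\partial A$ consists of walls, $n_x=n'_{x+\hat e}$ for every $x\in A$. Thus $n'$ and $A$ determine $n$.

Let $V_j$ be the set of sites within $j$ steps of an endpoint of $\partial A$. Since $A$ is isolated, every wall touching $V_1$ belongs to $\partial A$, and therefore $n'=1-n$ on $A\cap V_1$. It follows that the bonds of $\partial A$ are not walls of $n'$, and neither are the bonds inside $A$ which touch $V_0$. Any other wall of $n'$ inside $A$ is the translate of a wall of $n$ inside $A$, with the same occupation numbers. Bonds outside $A$ are unchanged. Now write
\beq\label{split}
E=E_0+\sum_x(2D-z_x)n_x,\qquad E_0=\sum_{\langle xy\rangle}\Bigl\{2n_xn_y-\frac{\delta}{2D}(n_x+n_y)\Bigr\}.
\eeq
As $\delta\le2D$, a wall contributes at least $0$ to $E_0$, while any other bond contributes $-\delta/2D$. Hence $E_0(n')\le E_0(n)-\delta r/2D$.

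Obtain $n''$ from $n'$ by deleting the particles on the sites of $V_1$ which are not full in $\epsilon^A$. Since $\pi_A(V_2)\subset V_3$, the number of these sites is at most
\beq
v_A=(2D+1)\,\#\{x\in V_3:\epsilon_x=0\}.
\eeq
Each deletion raises $E_0$ by at most $\delta$. For $x\notin V_1$, the new values of $n,\epsilon,z$ at $x$ are the old values at $\pi_A(x)$. So $n''\le\epsilon^A$, the second term of $E$ in (\ref{split}) has not increased, and
\beq
E(n'';\epsilon^A)\le E(n;\epsilon)-\delta\,(r/2D-v_A).
\eeq
The gain from the walls and the loss from the vacancies are both proportional to $\delta$. This is why the result is uniform up to saturation.

Let $Z(\epsilon)=\sum_{n\le\epsilon}e^{-bE/\delta}$, $F=b^{-1}\ln Z$ and $X_A=F(\epsilon^A)-F(\epsilon)$. The map $n\mapsto n''$ is at most $2^{v_A}$ to one. Summing over $n$ gives
\beq\label{peierls}
\langle{\bf 1}(A\text{ is isolated})\rangle\le\exp\{-b\,(r/2D-2v_A-X_A)\}.
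\eeq

We next estimate the fluctuations of $X_A$. Let $Z_x$ be the part of $Z$ with no particle on $x$ or its neighbours. It does not depend on $\epsilon_x$. Removing a particle raises $E$ by at most $\delta$, so $Z_x\le Z\le(1+e^b)^{2D+1}Z_x$. Changing one $\epsilon_x$ therefore changes $F$ by at most $2(2D+1)$, again uniformly in $\delta$.

Put $\lambda=\ln(1/u)$ and $\zeta=1-\epsilon_x-d$. For all real $t$,
\beq\label{mgf}
\ln[e^{t\zeta}]\le2t^2/\lambda .
\eeq
Indeed, for $|t|\le\lambda/2$ the left side is at most $d(e^t-1-t)\le u^{1/2}t^2/2$, and for $|t|>\lambda/2$ it is at most $|t|$.

Adding one site to $A$ changes $\pi_A$ at three sites at most. So $\pi_A$ and $\pi_{A'}$ differ on a set $W$ of at most $3|A\triangle A'|$ sites, and $\pi_A(W)=\pi_{A'}(W)$. Condition on $\epsilon$ outside this image. Then $\epsilon^A$ and $\epsilon^{A'}$ have the same law, and $X_A-X_{A'}$ has mean zero. Revealing the other $|W|$ variables one at a time gives martingale increments, each equal to $\zeta$ times a predictable coefficient bounded by $C$. By (\ref{mgf}) and the exponential Chebyshev inequality,
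\beq\label{conc}
{\mathbb P}(X_A-X_{A'}\ge t)\le\exp\bigl(-c\lambda t^2/|A\triangle A'|\bigr),\qquad t>0 .
\eeq

To control all $A\in{\cal A}_r(o)$ at once we coarse grain, following \cite{Chalker,FFS}. For $2^j\le L$ cut each axis into intervals with lengths in $[2^j,2^{j+1})$, and the lattice into the corresponding blocks. Let $A_j$ be the union of the blocks in which $A$ has a strict majority, so that $A_0=A$. In a box $B$ with sides between $2^j$ and $2^{j+2}$,
\beq\label{iso}
\min(|B\cap A|,|B\setminus A|)\le C2^j\,\#\{\text{bonds of $\partial A$ in $B$}\}.
\eeq
To see this, join each site of $B\cap A$ to each site of $B\setminus A$ by changing the coordinates in turn. Every such path meets $\partial A$, and a bond is used at most $C2^{j(D+1)}$ times.

Applied to single blocks, (\ref{iso}) gives $|A\triangle A_j|\le C2^jr$. Applied to two adjacent blocks, exactly one of which is in $A_j$, it shows that the pair contains at least $c2^{j(D-1)}$ bonds of $\partial A$. There are thus at most $K_j=\lfloor C_1r2^{-j(D-1)}\rfloor$ such pairs, for a constant $C_1\ge1$. Let $j_*$ be the first $j$ with $K_j=0$ or $2^j>L/2$. Then $A_{j_*}$ is empty or is the whole lattice. In both cases $X_{A_{j_*}}=0$, since $F$ is translation invariant. For $j<j_*$ we have $2^j\le Cr^{1/2}$.

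The pairs just counted determine $A_j$ up to complementation. Choose an endpoint of $\partial A$ in each pair, and record the direction of the other block. These points lie on a walk of length at most $12Dr$ from $o$, which tours a spanning tree of the connected set. Listed in order, they are specified by at most $K_j$ displacements of total length at most $12Dr$. For $j<j_*$ the number of possible $A_j$ is therefore at most
\beq\label{count}
2\,(2D+1)^{K_j}\,2^{DK_j}\binom{12Dr+DK_j}{DK_j}\le\exp\{C(j+1)\,r\,4^{-j}\},
\eeq
where we used $D\ge3$. In particular $|{\cal A}_r(o)|\le e^{Cr}$.

If $X_A\ge r/8D$, then $X_{A_j}-X_{A_{j+1}}\ge r/(16D(j+1)^2)$ for some $j<j_*$. By (\ref{conc}) and (\ref{count}), the probability that this happens for some $A\in{\cal A}_r(o)$ is at most
\beq
\sum_{j<j_*}\exp\Bigl\{\frac{C(j+1)r}{4^{j}}-\frac{c\lambda r}{(j+1)^42^{j}}\Bigr\}.
\eeq
Since $(j+1)^52^{-j}$ is bounded, the first term in the exponent is at most half the second once $u_0$ is small. Moreover $r(j+1)^{-4}2^{-j}\ge cr^{1/3}$ and $j_*\le C\ln(2r)$. For a single $A$ we also have ${\mathbb P}(v_A\ge r/16D)\le2^{Cr}d^{cr}$, because $|V_3|\le Cr$. Altogether,
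\beq\label{bad}
{\mathbb P}\bigl(X_A\ge r/8D\ \text{ or }\ v_A\ge r/16D\ \text{ for some }A\in{\cal A}_r(o)\bigr)\le Cu^{cr^{1/3}}.
\eeq
In all other samples, the sum of (\ref{peierls}) over ${\cal A}_r(o)$ is at most $e^{Cr}u^{r/4D}$. Summing over $o$ and $r\ge\ell$ proves (\ref{cont}).

\medskip
We now pass from contours to the magnetization. Let $L\ge20\ell$, and let $G$ be the event that all contours are smaller than $\ell$. On $G$ the quantity
\beq\label{sign}
s=\tau_y\,(-1)^{\#\{\gamma\,:\,y\in A_\gamma\}}
\eeq
does not change across any bond, so it is independent of $y$. Off $G$ put $s=1$. Let $B_x=x+[-2\ell,2\ell]^D$. We need two facts.

First, on $G$ no path with $\tau=-s$ leads from $x$ out of $B_x$. Such a path starts in some $A_\gamma$ and crosses no wall, so it stays in $A_\gamma$. Second, two configurations in $G$ which agree outside $B_x$ have the same $s$. To see this, evaluate (\ref{sign}) at the site $y$ farthest from $x$, where only contours within distance $2\ell$ of $y$ matter.

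Let $S_x=\epsilon_x\tau_x$, and let $Y_x$ be its Gibbs average given the spins outside $B_x$. Let $g^\pm_x$ be the value of $Y_x$ when $\tau=\pm1$ on all present sites outside $B_x$. In the variables $\tau$ the present sites form a ferromagnet in a staggered field. By the FKG inequality \cite{FKG}, raising boundary spins, or conditioning spins to be $+1$, increases the mean of $S_x$. This gives
\beq\label{fkg}
0\le g_x^+-Y_x\le2p_x ,
\eeq
where $p_x$ is the conditional probability that a path of present sites with $\tau=-1$ leads from $x$ out of $B_x$. For the upper bound, condition on the set of all sites of $B_x$ from which such a path starts. The other present sites of $B_x$ adjacent to this set, or to an exterior minus spin, have $\tau=1$. The rest of the box then has plus boundary conditions. If $x$ is not in the set, the conditional mean of $S_x$ is therefore at least $g_x^+$.

Resample the spins in $B_x$ from their conditional law, obtaining $\tau'$ with the same law as $\tau$. If $\tau\in G$ has $s=1$ and $\tau'$ contains such a path, the two facts imply $\tau'\notin G$. Hence $\av{{\bf 1}(G,\,s=1)\,p_x}\le\eta$. Using (\ref{fkg}) and the same argument for $s=-1$, we find $\av{|Y_x-g_x^s|}\le6\eta$.

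The mean $[g_x^+]$ depends on $x$ only through its parity and does not depend on $L$. Translation by $\hat e$ gives $[g_x^-]=-[g^+_{x+\hat e}]$. We can therefore write
\beq
[g_x^\pm]=\pm m^{(\ell)}+(-1)^xM^{(\ell)},
\eeq
where $m^{(\ell)}\ge0$ because $g_x^+\ge g_x^-$. Let $\hat g^\pm_x=g_x^\pm-[g_x^\pm]$, and insert into $m_k=N^{-1}\sum_xS_xe^{ik\cdot x}$ the decomposition
\beq
S_x=s\,m^{(\ell)}+(-1)^xM^{(\ell)}+(S_x-Y_x)+(Y_x-g_x^s)+\hat g_x^s .
\eeq
The variables $S_x-Y_x$ are orthogonal for sites more than $4\ell+2$ apart in some coordinate. At the same separation the $\hat g_x^+$ are independent, and so are the $\hat g_x^-$. The Fourier average of each of these three families has mean square at most $C\ell^D/N$. That of $Y_x-g_x^s$ has mean square at most $12\eta$. Taking the three wave vectors in turn, we obtain
\beq\label{key}
\av{(|m|-m^{(\ell)})^2}+\chi(k_{\min})+\av{(m_\pi-M^{(\ell)})^2}\le C\Bigl(\frac{\ell^D}N+Nu^{c\ell^{1/3}}\Bigr).
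\eeq
The constants do not depend on $T$. Letting $T\to0$ at fixed $L$ and $\ell$ shows that (\ref{key}) also holds at $T=0$.

Apply (\ref{key}) with $\ell$ and with $\ell+1$ on the same lattice, of side $L=40\ell\lceil u^{-c\ell^{1/3}/2D}\rceil$. The right side is then at most $C\ell^Du^{c\ell^{1/3}/2}$, and the triangle inequality bounds $m^{(\ell+1)}-m^{(\ell)}$ and $M^{(\ell+1)}-M^{(\ell)}$. Summing these differences, we find that both sequences converge, to limits $m_*$ and $M_*$ with
\beq\label{rate}
|m^{(\ell)}-m_*|+|M^{(\ell)}-M_*|\le Cu^{c\ell^{1/3}} .
\eeq
Now take $\ell=\lceil(\ln L)^3\rceil$. For small $u_0$ we have $u^{c\ell^{1/3}}\le N^{-2}$, so (\ref{key}) and (\ref{rate}) give (\ref{main}). The finitely many $L$ with $L<20\ell$ are absorbed in $C$. The same choice shows that $M_*=M(R)$ at $T=0$.

To bound $m_*$, fix $\ell$ so that $c\ell^{1/3}\ge1$ in (\ref{rate}). With probability at least $1-Cd$ there is no vacancy in or next to $B_x$. With plus boundary conditions, any configuration other than $\tau\equiv1$ then has at least $2D$ walls, and hence relative weight at most $e^{-b}$. Thus $m^{(\ell)}\ge1-Cu$, and (\ref{rate}) gives $m_*\ge1-Cu$. This completes the proof of (III).

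Statement (IV) follows because (\ref{rate}) is uniform in $R$. By (\ref{gas}), two energy levels in $B_x$ can cross only at a rational $R$ with denominator at most $|B_x|$. These rationals cut $(0,2D)$ into at most $C\ell^{2D}$ open intervals, and at $T=0$ the function $M^{(\ell)}$ is constant on each. The total increase of the monotone function $M$ within these intervals is then at most $C\ell^{2D}d^{c\ell^{1/3}}$, which tends to zero as $\ell\to\infty$. So the measure $dM$ gives no weight to the irrationals. By (I), $M$ is constant on $(2D-1,2D)$ and for $R>2D$, which proves (IV).

\medskip
To summarize, the zero temperature transition of the three dimensional DAFF does depend on the dilution. At weak dilution the N\'eel order stays almost perfect up to $H_0=6J$ and then disappears in one step, with no scaling window. By (I), the same first order transition occurs at any dilution for which order survives beyond $H_0=5J$.

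Two questions remain open. i) How large is the first order range? We have not evaluated $u_0$, and our estimates would give a very small value. The critical fields measured in \cite{PS} are all below $5$, so those data do not conflict with our result. A linear extrapolation of $R^c(0.07)=4.662$ and $R^c(0.05)=4.8875$ reaches $5$ near $d=0.04$. This suggests, without proving it, that $R^c$ jumps to $6$ slightly below the smallest dilution simulated.

ii) What happens at small positive temperature? For $R>2D$, (\ref{gas}) bounds the particle density by $e^{-2J(R-2D)/T}$. Together with (III), this confines almost the whole drop of the order parameter to a range of $R$ of width $O(T/J)$ around $2D$. Our arguments do not decide whether RFIM critical behaviour is recovered inside this range.

\begin{thebibliography}{99}
\bibitem{FA} S. Fishman and A. Aharony, J. Phys. C {\bf 12}, L729 (1979).
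\bibitem{Cardy} J. L. Cardy, Phys. Rev. B {\bf 29}, 505 (1984).
\bibitem{FMM} N. G. Fytas and V. Mart\'in-Mayor, Phys. Rev. Lett. {\bf 110}, 227201 (2013).
\bibitem{FMPS} N. G. Fytas, V. Mart\'in-Mayor, M. Picco and N. Sourlas, Phys. Rev. Lett. {\bf 116}, 227201 (2016).
\bibitem{HN} A. K. Hartmann and U. Nowak, Eur. Phys. J. B {\bf 7}, 105 (1999).
\bibitem{FMMY} L. A. Fern\'andez, V. Mart\'in-Mayor and D. Yllanes, Phys. Rev. B {\bf 84}, 100408 (2011).
\bibitem{sou} N. Sourlas, Comput. Phys. Commun. {\bf 121--122}, 183 (1999).
\bibitem{AXHK} B. Ahrens, J. Xiao, A. K. Hartmann and H. G. Katzgraber, Phys. Rev. B {\bf 88}, 174408 (2013).
\bibitem{MMRT} A. Maiorano, V. Mart\'in-Mayor, J. J. Ruiz-Lorenzo and A. Taranc\'on, Phys. Rev. B {\bf 76}, 064435 (2007).
\bibitem{PS} M. Picco and N. Sourlas, EPL {\bf 109}, 37001 (2015); arXiv:1409.1795.
\bibitem{Imbrie} J. Z. Imbrie, Commun. Math. Phys. {\bf 98}, 145 (1985).
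\bibitem{BK} J. Bricmont and A. Kupiainen, Commun. Math. Phys. {\bf 116}, 539 (1988).
\bibitem{DZ} J. Ding and Z. Zhuang, Commun. Pure Appl. Math. {\bf 77}, 37 (2024); arXiv:2110.04531.
\bibitem{Chalker} J. T. Chalker, J. Phys. C {\bf 16}, 6615 (1983).
\bibitem{FFS} D. S. Fisher, J. Fr\"ohlich and T. Spencer, J. Stat. Phys. {\bf 34}, 863 (1984).
\bibitem{Dob} R. L. Dobrushin, Funct. Anal. Appl. {\bf 2}, 302 (1968).
\bibitem{CZLZ} Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445.
\bibitem{BBID} R. Bhola, S. Biswas, M. M. Islam and K. Damle, Phys. Rev. X {\bf 12}, 021058 (2022).
\bibitem{Hart} A. K. Hartmann, Physica A {\bf 248}, 1 (1998).
\bibitem{BD} S. Bastea and P. M. Duxbury, Phys. Rev. E {\bf 58}, 4261 (1998).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. {\bf 22}, 89 (1971).
\end{thebibliography}

\end{document}
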